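\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=2.9cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\Lb}{\mathbf{L}}
\newcommand{\Lin}{\mathscr{L}_1}
\newcommand{\jap}[1]{\langle #1\rangle}

\title[Inelastic hard spheres in a particle bath]{A short proof of the exponential trend to equilibrium for inelastic hard spheres in a particle bath}
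\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a spatially homogeneous gas of inelastic hard spheres which also collide with a Maxwellian background. Ca\~nizo and Lods showed that, for a restitution coefficient close to $1$, solutions approach the steady state at any exponential rate below the spectral gap of the elastic linearised operator. We give a short proof of their theorem. Every solution is close to the background Maxwellian on time average, and this is enough for Gronwall's lemma to bring any two solutions together. The threshold on the restitution coefficient is explicit, the initial entropy need not be finite, and the steady state is produced by the argument itself.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the large-time behaviour of the velocity distribution $f(t,v)$, $v\in\R^3$, of a granular gas governed by
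\begin{equation}\label{be}
\partial_t f=\Q_\alpha(f,f)+\Lb f,\qquad f(0)=f_0 .
\end{equation}
Here $\Q_\alpha$ is the Boltzmann operator for hard spheres with restitution coefficient $\alpha\in(0,1]$. The forcing term $\Lb f=\Q_1(f,\M)$ accounts for elastic collisions with a bath distributed according to
\[
\M(v)=(2\pi\Theta_0)^{-3/2}\exp\big(-|v-u_0|^2/(2\Theta_0)\big).
\]

\subsection{Setting of the problem}

For $\alpha<1$ the collisions between grains dissipate energy, and a steady state results from a balance between this loss and the action of the bath. Bisi, Carrillo and Lods \cite{BiCaLo} solved the Cauchy problem for \eqref{be} and constructed steady states. Bisi, Ca\~nizo and Lods \cite{BCL} proved that the steady state of given mass is unique when $\alpha$ is close to $1$. In that regime Ca\~nizo and Lods \cite{CL} showed that it attracts solutions exponentially fast. Their work follows that of Mischler and Mouhot \cite{MiMo2,MiMo3} on other forcing terms. A spatially inhomogeneous version, for data near equilibrium, is due to Sanabria \cite{San}.

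The proof in \cite{CL} linearises the equation around the inelastic steady state $F_\alpha$. It needs the pointwise bounds and the elastic limit of $F_\alpha$ from \cite{BCL}, perturbation theory for the spectrum, and weak compactness arguments to construct the linearised semigroup and prove its decay. This gives local stability, which is made global through the entropy--entropy production inequality of \cite{BCL1}. Our purpose is to reach the same conclusion without these tools.

\subsection{Main result and strategy of proof}

Fix $a>0$ and set
\[
\X=L^1(\R^3,e^{a|v|}\dd v),\qquad \Y=L^1(\R^3,\jap{v}e^{a|v|}\dd v),\qquad \jap{v}=(1+|v|^2)^{1/2}.
\]
Let $\Pa$ be the set of nonnegative elements of $\X$ with unit mass. The elastic linearised operator
\[
\Lin h=\Q_1(h,\M)+\Q_1(\M,h)+\Lb h
\]
acts in $\X$ with domain $\Y$. We write $\nu$ for its spectral gap, that is, the largest number such that its nonzero spectrum lies in $\{\operatorname{Re}z\leq-\nu\}$. It is positive by \cite[Theorem 5.3]{BCL}.

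\begin{theo}\label{main}
There is a constant $C_0$, computable from $a$, $u_0$ and $\Theta_0$, with the following property. Let $0<\nu_*<\nu$ and
\[
\alpha^\dagger=1-\exp\Big(-\frac{C_0}{\nu-\nu_*}\Big).
\]
For $\alpha\in(\alpha^\dagger,1]$, equation \eqref{be} has exactly one steady state $F_\alpha$ in $\Pa$, and for every $f_0\in\Pa$ the solution satisfies
\[
\|f(t)-F_\alpha\|_\X\leq Ke^{-\nu_*t}\qquad\forall t\geq0 .
\]
The constant $K$ depends only on $a,u_0,\Theta_0,\nu_*$ and an upper bound for $\|f_0\|_\X$.
\end{theo}

This contains \cite[Theorem 1.2]{CL}, where $f_0$ is also assumed to have finite entropy. Since $F_\alpha$ has finite energy, it is the unique steady state of \cite{BCL} in the range of $\alpha$ considered there.

We compare two arbitrary solutions $f$ and $g$, and linearise only around $\M$. There are two ingredients.
\begin{enumerate}
\item \emph{A linear estimate.} When its second argument has zero mass, $\Q_\alpha$ is a bounded bilinear map on $\X$. Hence $f-g$ decays at the elastic rate, up to an error which vanishes as $\alpha\to1$ and a factor
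\[
\exp\Big(C\int_0^t\big(\|f-\M\|_\X+\|g-\M\|_\X\big)\dd\tau\Big).
\]
This holds however far $f$ and $g$ are from $\M$.
\item \emph{An entropy estimate.} It remains to show that $\|f-\M\|_\X$ is small \emph{on time average}. For this the Poincar\'e inequality behind the gap $\nu$ is enough. We use a truncated entropy, which is bounded and can be differentiated along every solution.
\end{enumerate}
No separate local stability theorem is needed. Taking for $g$ a time translate of $f$ shows that $f(t)$ converges, and the limit is the steady state.

Several ideas come from earlier work. The way we write the equation for $f-g$ is the time-dependent form of the comparison of two steady states in \cite{BCL}, which follows \cite{MiMo2,MiMo3}. The use of the entropy relative to $\M$, with a defect of order $1-\alpha$, is taken from \cite{CL}. Bounding an entropy production by the Dirichlet form of a square root is classical \cite{DSC}. The transfer of a gap from $L^2$ to $L^1$ by splitting the operator is due to Mouhot \cite{Mo} and Gualdani, Mischler and Mouhot \cite{GMM}. We use the velocity cutoff of \cite{BCL}, in a system of two equations in the manner of \cite{Caf,BG}. Lemmas \ref{gain} and \ref{elastic} are versions of estimates in \cite{ACG} and \cite[Proposition 3.2]{MiMo2}. The moment bounds combine a Povzner-type convexity argument \cite{GPV} with a time-dependent exponent, as in \cite{ACGM}. For the elastic equation without bath, data of infinite entropy were treated by other means in \cite{Ab,LM}.

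All these estimates are proved below. The only input from kinetic theory, beyond the collisional changes of variables, is Hilbert's description of the elastic linearised operator in $L^2$, stated in Section \ref{sec:hilbert}.

\subsection{Plan of the paper}

Section 2 collects the estimates on the collision operators and on the moments. The linear estimate is proved in Section 3. Section 4 contains the entropy estimate and the proof of Theorem \ref{main}. The Appendix solves the Cauchy problem in $\X$.

\subsection{Notation}

We take $u_0=0$ and $\Theta_0=1$. This is achieved by translating $v$ and rescaling $v$ and $t$, which changes $a$ and multiplies $\nu$ and $\nu_*$ by a common factor. We write $\|h\|_\theta=\int|h|e^{\theta|v|}\dd v$ for $\theta>0$, so that $\|h\|_\X=\|h\|_a$. The space $\Hs=L^2(\R^3,\M^{-1}\dd v)$ embeds continuously in $\Y$. The letters $C,c$ denote positive constants depending only on $a$. The constants $K,T$ may also depend on an upper bound for the $\X$-norm of the initial data. None of them depends on $\alpha$.

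\section{Preliminary results}

\subsection{The kinetic model}

Let $\mathrm d\sigma$ be the uniform probability measure on $\Sp$. With $q=v-w$ and $b=(1+\alpha)/4\in(\frac14,\frac12]$, the velocities after a collision are
\[
v'=v+b(|q|\sigma-q),\qquad w'=w-b(|q|\sigma-q).
\]
For $\alpha=1$ they are denoted by $v^\star,w^\star$. We write $\iiint$ for integration in $\mathrm dv\dd w\dd\sigma$. The collision operator is $\Q_\alpha(g,h)=\Q_\alpha^+(g,h)-g\Sigma_h$, where
\[
\int\Q^+_\alpha(g,h)\psi\dd v=\iiint|q|\,g(v)h(w)\psi(v'),\qquad \Sigma_h(v)=\int h(w)|v-w|\dd w .
\]
Exchanging $v$ and $w$ gives
\begin{equation}\label{weak}
\int\Q_\alpha(g,g)\psi\dd v=\frac12\iiint|q|\,g(v)g(w)\big(\psi(v')+\psi(w')-\psi(v)-\psi(w)\big).
\end{equation}
Set $\Lb^+h=\Q_1^+(h,\M)$ and $\Sigma=\Sigma_\M$. Since $v^\star$ is symmetric in $v$ and $w$, we also have $\Lb^+h=\Q_1^+(\M,h)$. The function $\Sigma$ is convex and even, and
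\[
\max\{|v|,\Sigma(0)\}\leq\Sigma(v)\leq|v|+\Sigma(0),\qquad \Sigma(0)=\sqrt{8/\pi}\in(1,2).
\]
We use two standard properties of the collision law:
\begin{equation}\label{law}
|v'|^2+|w'|^2\leq E:=|v|^2+|w|^2,\qquad \iiint|q|\,G(v',w')=\alpha^{-2}\iiint|q|\,G(v,w).
\end{equation}
For the second, write $|q|\sigma-q=-2(q\cdot\omega)\omega$ with $\omega\in\Sp$. Then $|q|\dd\sigma$ becomes $|q\cdot\omega|\dd\omega/(2\pi)$, and a collision multiplies both $|q\cdot\omega|$ and $\mathrm dv\dd w$ by $\alpha$.

It is convenient to replace $\sigma$ by a rotation $R\in SO(3)$, distributed according to the Haar probability measure. Its angle $\vartheta\in[0,\pi]$ has a bounded density. Taking $|q|\sigma=Rq$, or $|q|\sigma=-Rq$, gives respectively
\begin{equation}\label{rot}
v'=w+\big((1-b)I+bR\big)(v-w),\qquad v'=v+b(I+R)(w-v).
\end{equation}
The matrix $(1-b)I+bR$ is normal. Its eigenvalues are $1$ and $1-b+be^{\pm i\vartheta}$, with moduli in $[\cos(\vartheta/2),1]$.

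A \emph{solution} is a continuous map $f\colon[0,\infty)\to\Pa$ which belongs to $L^1_{\rm loc}([0,\infty);\Y)$ and satisfies \eqref{be} integrated in time. There is exactly one for each $f_0\in\Pa$; see the Appendix.

\subsection{Estimates on the collision operator}

\begin{lemme}\label{gain}
For all $\theta>0$ and $\alpha\in(0,1]$,
\begin{equation}\label{Qplus}
\|\Q_\alpha^+(g,h)\|_\theta\leq\frac{12}{\theta}\big(\|g\|_\theta\|h\|_{\theta/2}+\|g\|_{\theta/2}\|h\|_\theta\big).
\end{equation}
Moreover,
\begin{equation}\label{Qzero}
\|\Q_\alpha(g,h)\|_\X\leq C\|g\|_\X\|h\|_\X\qquad\text{whenever }\int h\dd v=0 .
\end{equation}
\end{lemme}

\begin{proof}
We have $v'=V+b|q|\sigma$ with $V=(1-b)v+bw$. So $|v'|^2$ is a nondecreasing affine function of the cosine $x$ of the angle between $V$ and $\sigma$, and $x$ is uniform on $[-1,1]$. At $x=1$ it is at most $E$. At $x=0$ it equals
\[
|V|^2+b^2|q|^2\leq|V|^2+b(1-b)|q|^2=(1-b)|v|^2+b|w|^2\leq\tfrac34E .
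\]
Hence $|v'|\leq\sqrt E\,(1-\frac{1-x}8)$ for $x\in[0,1]$. By monotonicity in $x$, and since $|q|\leq\sqrt{2E}$,
\begin{equation}\label{avg}
|q|\int_{\Sp}e^{\theta|v'|}\dd\sigma\leq\sqrt{2E}\int_0^1e^{\theta\sqrt E(1-y/8)}\dd y\leq\frac{12}\theta e^{\theta\sqrt E}.
\end{equation}
As $\sqrt E\leq\max(|v|,|w|)+\frac12\min(|v|,|w|)$, this proves \eqref{Qplus}. If $h$ has zero mass, then $\Sigma_h(v)=\int h(w)(|v-w|-|v|)\dd w$ is bounded by $\int|h(w)||w|\dd w$, and \eqref{Qzero} follows.
\end{proof}

\begin{lemme}\label{elastic}
For all $\alpha\in(0,1]$ and $h\in\Y$,
\[
\|(\Q_\alpha-\Q_1)(\M,h)\|_\X+\|(\Q_\alpha-\Q_1)(h,\M)\|_\X\leq C(1-\alpha)^{1/4}\|h\|_\Y .
\]
\end{lemme}

\begin{proof}
The loss terms cancel. By \eqref{rot}, each gain term has the form $\int h(y)\mu^\alpha_y\dd y$. Here $\mu_y^\alpha$ is the average over $R$ of the image of the density $\rho(z)=|z|\M(y+z)$ under $z\mapsto y+A_\alpha z$, and $A_\alpha$ is either $(1-b)I+bR$ or $b(I+R)$. In both cases $A_1=(I+R)/2$, and $B=A_1^{-1}A_\alpha$ satisfies
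\[
\eta:=\|B-I\|\leq(1-\alpha)/\cos(\vartheta/2).
\]
Fix $R$ and suppose that $\eta\leq1/2$. Differentiating along the segment from $I$ to $B$, we see that the $L^1$ distance between the two images of $\rho$ is
\[
\int|\rho(z)-\det B\;\rho(Bz)|\dd z\leq C\eta\int\big(\rho+|z||\nabla\rho|\big)\dd z\leq C\eta\jap{y}^2 .
\]
If $\eta>1/2$, this distance is at most $2\int\rho\leq C\jap{y}$. So it is always at most $C\sqrt\eta\,\jap{y}^2$. Since $\cos(\vartheta/2)^{-1/2}$ is integrable, averaging over $R$ gives
\[
\|\mu_y^\alpha-\mu_y^1\|_{L^1}\leq C(1-\alpha)^{1/2}\jap{y}^2 .
\]
On the other hand $\|\mu_y^\alpha-\mu^1_y\|_{2a}\leq Ce^{2a|y|}$ by \eqref{avg}. The Cauchy--Schwarz inequality yields $\|\mu_y^\alpha-\mu_y^1\|_\X\leq C(1-\alpha)^{1/4}\jap{y}e^{a|y|}$, and we integrate against $|h(y)|$.
\end{proof}

\subsection{The elastic linearised operator}\label{sec:hilbert}

We have
\[
\Lin=\mathcal K-2\Sigma,\qquad \mathcal Kh=3\Lb^+h-\M\Sigma_h ,
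\]
and $\mathcal K$ is bounded on $\X$ by \eqref{Qplus}. The following facts go back to Hilbert; see \cite[Chapter 7]{CIP}. The operator $\Lb^+$ has the integral kernel
\begin{equation}\label{kernel}
k(v,w)=\frac{1}{\pi\sqrt{2\pi}\,|v-w|}\exp\Big(-\frac{(v\cdot(v-w))^2}{2|v-w|^2}\Big),
\end{equation}
and $\mathcal K$ is compact and self-adjoint on $\Hs$. For $h=\M\varphi$ with $\Sigma h\in\Hs$, the usual symmetrisation gives
\begin{align*}
-\langle\Lb h,h\rangle_\Hs&=\mathcal E(\varphi):=\frac12\iiint|q|\M(v)\M(w)\big(\varphi(v^\star)-\varphi(v)\big)^2,\\
-\langle\Lin h,h\rangle_\Hs&=\mathcal E(\varphi)+\frac14\iiint|q|\M(v)\M(w)\big(\varphi(v^\star)+\varphi(w^\star)-\varphi(v)-\varphi(w)\big)^2 .
\end{align*}
By $(x+y)^2\leq2x^2+2y^2$, the last term is at most $2\mathcal E(\varphi)$. Let $\lambda$ be the best constant in the right-hand inequality of
\begin{equation}\label{poincare}
3\mathcal E(\varphi)\geq-\langle\Lin h,h\rangle_\Hs\geq\lambda\Big(\|h\|_\Hs^2-\Big(\int h\dd v\Big)^2\Big).
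\end{equation}

\begin{lemme}\label{gap}
One has $0<\lambda<\Sigma(0)$ and $\nu\leq\lambda$.
\end{lemme}

\begin{proof}
The collision invariant $\varphi=v_1$ has mean $0$ and variance $1$ under $\M$, so
\[
\lambda\leq\mathcal E(v_1)=\frac1{12}\iint|q|^3\M(v)\M(w)\dd v\dd w=\frac{8}{3\sqrt\pi}<\Sigma(0).
\]
By Weyl's theorem, the essential spectrum of $-\Lin$ in $\Hs$ is $[2\Sigma(0),\infty)$. Thus $\lambda$ is an eigenvalue, with an eigenfunction $\M\varphi$ of zero mass. Since $k>0$ and $\varphi$ is not constant, $\mathcal E(\varphi)>0$, whence $\lambda>0$. As $\Hs\subset\Y$, the number $-\lambda$ is also an eigenvalue of $\Lin$ in $\X$, so $\nu\leq\lambda$.
\end{proof}

The constants below can be computed from $a$ and a lower bound for $\lambda$. An explicit one follows from the spectral gap estimate for $\Lb$ in \cite{LMT}.

\subsection{Exponential moments}

We need to propagate the weight $e^{a|v|}$ with the same $a$, and to obtain a bound for large times which does not depend on $f_0$.

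\begin{propo}\label{moments}
Let $\alpha\in(0,1]$. Every solution satisfies $\sup_{t\geq0}\|f(t)\|_\X\leq K$, and there is a time $T$ such that
\[
\|f(t)\|_\X\leq C,\qquad \int_T^t\|f(\tau)\|_\Y\dd\tau\leq C(1+t)\qquad\forall t\geq T .
\]
\end{propo}

\begin{proof}
\emph{First step: small exponents.} Let $0<\theta\leq\theta_*\leq\min(1,a/2)$ and $\phi(v)=\cosh(\theta|v|)-1$. As a function of $|v|^2$, $\phi$ is convex, increasing and zero at the origin, hence superadditive. Comparing power series shows that $\cosh\sqrt{x+y}\leq\cosh\sqrt x\,\cosh\sqrt y$ for $x,y\geq0$. Therefore
\[
\phi(v')+\phi(w')\leq\cosh(\theta\sqrt E)-1\leq\phi(v)+\phi(w)+\phi(v)\phi(w).
\]
In an elastic collision $\phi(v^\star)$ and $\phi(w^\star)$ have the same average over $\sigma$, which is thus at most half of the right-hand side. Put
\[
z=\int f\phi\dd v,\qquad D=\int f|v|\phi\dd v,\qquad P=\int f\jap{v}(1+\phi)\dd v .
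\]
Using \eqref{weak}, $|q|\leq|v|+|w|\leq\jap{v}\jap{w}$, $\Sigma\geq|v|$ and $\int\M\jap{w}\phi\dd w\leq C\theta^2$, we get
\[
\int\Q_\alpha(f,f)\phi\dd v\leq zD,\qquad \int\Lb f\,\phi\dd v\leq-\tfrac12D+C\theta^2P .
\]
Choose $\theta_0\in(0,\theta_*]$ with $(\theta_0/a)^2\|f_0\|_\X<1/8$, and let $\theta=\theta(t)=\min(\theta_0+\theta_*t,\theta_*)$. Then $z(0)<1/8$. Since $\partial_t\phi\leq\theta_*\jap{v}(1+\phi)$,
\[
\ddt z\leq-\big(\tfrac12-z\big)D+C\theta_*P .
\]
Suppose that $z=1/8$ at some time. As $\phi\leq1/16$ where $\theta|v|\leq1/3$, we then have $D\geq1/(48\theta)$. The pointwise bound $\jap{v}(1+\phi)\leq C/\theta+C|v|\phi$ gives $P\leq CD$. So if $\theta_*$ is fixed small enough, depending only on $a$, the derivative of $z$ is negative at that time. Hence $z$ never reaches $1/8$, and
\begin{equation}\label{start}
\|f(t)\|_{\theta_0}\leq3\quad\forall t\geq0,\qquad \|f(t)\|_{\theta_*}\leq3\quad\forall t\geq1 .
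\end{equation}

\emph{Second step: doubling the exponent.} Let $0<\theta\leq a$, and suppose that $\|f(t)\|_{\theta/2}\leq B$ for $t\geq t_0$. Set $\Lambda=24(B+\|\M\|_\X)/\theta$. Discarding the loss term of $\Q_\alpha$ and using \eqref{Qplus}, we find for $t\geq t_0$
\begin{equation}\label{double}
\ddt\|f\|_\theta\leq\int(\Lambda-\Sigma)fe^{\theta|v|}\dd v\leq\Lambda e^{2a\Lambda}-\tfrac12\|\Sigma f\|_\theta ,
\end{equation}
because $\Lambda\leq\Sigma/2$ for $|v|\geq2\Lambda$. Since $\Sigma\geq1$,
\[
\|f(t)\|_\theta\leq e^{-(t-t_0)/2}\|f(t_0)\|_\theta+2\Lambda e^{2a\Lambda}.
\]
Starting from the first bound in \eqref{start}, with $t_0=0$, finitely many applications give $\sup_t\|f(t)\|_\X\leq K$. Now start from the second bound, and after each application wait a time $2\log K$, so that the first term on the right is at most $1$. The number of steps and the successive bounds then depend only on $a$. This gives $\|f(t)\|_\X\leq C$ for $t\geq T$. Integrating \eqref{double} with $\theta=a$ from $T$ to $t$ proves the last claim.
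\end{proof}

\section{Stability of the elastic linearised equation}

The next estimate allows a perturbation which is large at some times.

\begin{propo}\label{linear}
Let $h\in C([0,\infty);\X)\cap L^1_{\rm loc}([0,\infty);\Y)$ have zero mass and satisfy
\[
\partial_th=\Lin h+\mathcal R,\qquad \|\mathcal R(t)\|_\X\leq\varepsilon\|h(t)\|_\Y+\gamma(t)\|h(t)\|_\X ,
\]
where $0\leq\varepsilon\leq1/8$ and $\gamma\geq0$ is locally integrable. Then
\[
\|h(t)\|_\X\leq C\|h(0)\|_\X\exp\Big(-\lambda t+C\varepsilon t+C\int_0^t\gamma(\tau)\dd\tau\Big)\qquad\forall t\geq0 .
\]
\end{propo}

\begin{proof}
Let $\ell$ be twice the norm of $\mathcal K$ on $\X$, and set $\mathcal Ah=\mathcal K(\mathbf 1_{|v|\leq\ell}\,h)$. For $|w|\leq\ell$ we have $v\cdot(v-w)/|v-w|\geq|v|-2\ell$, so \eqref{kernel} gives
\[
\|k(\cdot,w)\|_\Hs^2\leq C\int|v-w|^{-2}\exp\big(\tfrac12|v|^2-(|v|-2\ell)_+^2\big)\dd v\leq C .
\]
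Also $\|\M\Sigma_h\|_\Hs\leq C\|h\|_\X$. Hence $\mathcal A$ is bounded from $\X$ to $\Hs$.

Define $h_2$ by $\partial_th_2=(\Lin-\mathcal A)h_2+\mathcal Ah$ and $h_2(0)=0$. In $\Hs$, the operator $\Lin-\mathcal A$ is a bounded perturbation of multiplication by $-2\Sigma$, and the source $\mathcal Ah$ is $W^{1,1}_{\rm loc}$ in time. So there is a classical solution in $\Hs$ \cite[Section VI.7]{EN}. With $h_1=h-h_2$ we obtain
\[
\partial_th_1=-2\Sigma h_1+\mathcal K(\mathbf 1_{|v|>\ell}\,h_1)+\mathcal R,\qquad \partial_th_2=\Lin h_2+\mathcal Ah_1 .
\]
Since $\Sigma\geq\ell$ for $|v|>\ell$, the first equation gives
\[
\ddt\|h_1\|_\X\leq-\tfrac32\|\Sigma h_1\|_\X+\|\mathcal R\|_\X .
\]
The masses of $h_1$ and $h_2$ are opposite, so $(\int h_2)^2\leq\|h_1\|_\X\|h_2\|_\Hs$. By \eqref{poincare}, the second equation gives
\[
\ddt\|h_2\|_\Hs\leq-\lambda\|h_2\|_\Hs+C_1\|h_1\|_\X,\qquad C_1=\lambda+\|\mathcal A\|_{\X\to\Hs}.
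\]
Set $N=\|h_1\|_\X+\|h_2\|_\Hs/(4C_1)$. By Lemma \ref{gap}, $\frac32\Sigma\geq\lambda+\frac14+\frac14\Sigma$, and therefore
\[
\ddt N\leq-\lambda N-\tfrac14\|\Sigma h_1\|_\X+\|\mathcal R\|_\X .
\]
Finally $\|h\|_\X\leq CN$ and $\|h\|_\Y\leq2\|\Sigma h_1\|_\X+CN$. As $\varepsilon\leq1/8$, we get $\ddt N\leq(-\lambda+C\varepsilon+C\gamma)N$. Since $N(0)=\|h(0)\|_\X$, Gronwall's lemma concludes the proof.
\end{proof}

\section{Global stability}

\subsection{Evolution of a truncated entropy}

\begin{propo}\label{entropy}
Let $0<\delta\leq1/2$ and $1-\delta\leq\alpha\leq1$. Every solution satisfies, with $T$ as in Proposition \ref{moments},
\[
\int_T^t\|f(\tau)-\M\|_{L^1}^2\dd\tau\leq C\delta^{-1}+C\delta t\qquad\forall t\geq T .
\]
\end{propo}

\begin{proof}
Let $n=e^{1/\delta}$, and write $f=u+r-s$ with
\[
u=\min\{\max\{f,\M/n\},n\M\},\qquad r=(f-n\M)_+,\qquad s=(\M/n-f)_+ .
\]
The function $\psi=\log(u/\M)$ satisfies $|\psi|\leq1/\delta$, and $\psi=1/\delta$ where $r>0$. Define
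\[
H(t)=\int\M\,\Psi(f/\M)\dd v,\qquad \Psi(x)=\int_1^x\log\min\{\max\{y,1/n\},n\}\dd y .
\]
The function $\Psi$ is $C^1$ and Lipschitz, with $0\leq\Psi(x)\leq|x-1|/\delta$. Hence $0\leq H\leq2/\delta$ and
\[
\ddt H=\int\big(\Q_\alpha(f,f)+\Lb f\big)\psi\dd v .
\]
From now on $t\geq T$, so that $u+r\leq f+\M$ has $\X$-norm at most $C$. Since $0\leq s\leq\M/n$, replacing $f$ by $u+r$ in the last integral changes it by at most $C/(n\delta)\leq C\delta$.

\emph{First step: the terms without $r$.} By \eqref{law}, $\M(v')\M(w')\geq\M(v)\M(w)$. Using \eqref{weak}, the inequality $x\log(y/x)\leq y-x$ and the second part of \eqref{law}, we get
\begin{align*}
\int\Q_\alpha(u,u)\psi\dd v&\leq\frac12\iiint|q|\,u(v)u(w)\log\frac{u(v')u(w')}{u(v)u(w)}\\
&\leq\frac{\alpha^{-2}-1}2\iiint|q|\,u(v)u(w)\leq C\delta .
\end{align*}
Next, polarise the formula for $\mathcal E$ and use $(x-y)(\log x-\log y)\geq4(\sqrt x-\sqrt y)^2$. With \eqref{poincare}, this gives
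\[
\int\Lb u\,\psi\dd v\leq-4\mathcal E\big(\sqrt{u/\M}\big)\leq-\frac{4\lambda}3\,\mathcal V,
\]
where $\mathcal V=\|\sqrt u-m\sqrt\M\|_{L^2}^2$ and $m=\int\sqrt{u\M}\dd v$.

\emph{Second step: the terms with $r$.} Since $\psi$ is maximal where $r>0$, we have $\int\Q_\alpha(r,u+r)\psi\dd v\leq0$. For $p=u$ or $p=\M$, set
\[
I_\alpha(p)=\iiint|q|\,p(v)r(w)\Big(\psi(v')-\log\frac{p(v)}{\M(v)}\Big).
\]
Recalling that $\Lb^+r=\Q_1^+(\M,r)$ and $\Sigma\geq1$, the two remaining terms are
\[
\int\Q_\alpha(u,r)\psi\dd v=I_\alpha(u),\qquad \int\Lb r\,\psi\dd v\leq I_1(\M)-\delta^{-1}\|r\|_{L^1}.
\]
To bound $I_\alpha(p)$, use the first formula in \eqref{rot}. For fixed $w$ and $R$, the map $v\mapsto v'$ is affine, with Jacobian $J\in[\cos^2(\vartheta/2),1]$. We have $\M(v)/\M(v')\leq e^{|w|^2/2}$. Apply $x\log(y/x)\leq y$ with $x=|q|p(v)$ and $y=Ju(v')$ to obtain
\[
|q|\,p(v)\Big(\psi(v')-\log\frac{p(v)}{\M(v)}\Big)\leq Ju(v')+|q|\,p(v)\Big(|q|+\log\frac1J+\frac{|w|^2}2\Big).
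\]
Now $\int Ju(v')\dd v=\int u\dd v\leq2$, and $\log\cos(\vartheta/2)$ is integrable in $R$. By the Cauchy--Schwarz inequality,
\[
I_\alpha(p)\leq C\int r(w)\jap{w}^3\dd w\leq C\|r\|_{L^1}^{1/2}\leq\frac1{4\delta}\|r\|_{L^1}+C\delta .
\]

\emph{Conclusion.} Adding up all the terms,
\begin{equation}\label{dH}
\ddt H\leq-\frac{4\lambda}3\,\mathcal V-\frac1{2\delta}\|r\|_{L^1}+C\delta .
\end{equation}
Since $m^2\leq\int u\leq2$, the Cauchy--Schwarz inequality gives $\|u-m^2\M\|_{L^1}\leq C\sqrt{\mathcal V}$. Both $f$ and $\M$ have unit mass, so $|1-m^2|\leq\|f-m^2\M\|_{L^1}$, and
\[
\|f-\M\|_{L^1}\leq2\|f-m^2\M\|_{L^1}\leq C\big(\sqrt{\mathcal V}+\|r\|_{L^1}+\delta\big).
\]
As $\|r\|_{L^1}\leq1$, inequality \eqref{dH} implies $\ddt H\leq-c\|f-\M\|_{L^1}^2+C\delta$. We integrate from $T$ to $t$ and use $0\leq H\leq2/\delta$.
\end{proof}

\begin{cor}\label{average}
Under the same assumptions,
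\[
\int_0^t\|f(\tau)-\M\|_\X\dd\tau\leq K+C\delta^{-2}+\frac{Ct}{|\log\delta|}\qquad\forall t\geq0 .
\]
\end{cor}

\begin{proof}
The interval $[0,T]$ contributes at most $K$. For later times, split the norm at $|v|=|\log\delta|/(4a)$ and use $x\leq\delta^{1/2}+\delta^{-1/2}x^2$:
\[
\|f-\M\|_\X\leq\delta^{1/4}+\delta^{-3/4}\|f-\M\|^2_{L^1}+\frac{4a}{|\log\delta|}\|f-\M\|_\Y .
\]
Integrate, apply Propositions \ref{entropy} and \ref{moments}, and note that $\delta^{1/4}\leq C/|\log\delta|$.
\end{proof}

\subsection{Global stability result}

\begin{proof}[Proof of Theorem \ref{main}]
Let $0<\delta\leq1/2$ and $1-\delta\leq\alpha\leq1$. Let $f$ and $g$ be two solutions. Their difference $h=f-g$ has zero mass and satisfies $\partial_th=\Lin h+\mathcal R$, with
\[
\mathcal R=\Q_\alpha(h,f-\M)+\Q_\alpha(g-\M,h)+(\Q_\alpha-\Q_1)(h,\M)+(\Q_\alpha-\Q_1)(\M,h).
\]
In the first two terms the second argument has zero mass. By \eqref{Qzero} and Lemma \ref{elastic},
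\[
\|\mathcal R\|_\X\leq C\delta^{1/4}\|h\|_\Y+C\big(\|f-\M\|_\X+\|g-\M\|_\X\big)\|h\|_\X .
\]
So Proposition \ref{linear} applies for $\delta\leq\delta_0$, where $\delta_0\leq 1/2$ depends only on $a$. Together with Corollary \ref{average}, it gives
\[
\|h(t)\|_\X\leq Ke^{C\delta^{-2}}\|h(0)\|_\X\exp\Big(-\lambda t+\frac{C_0t}{|\log\delta|}\Big),
\]
with $C_0$ depending only on $a$. We may assume that $C_0\geq2|\log\delta_0|$. By Lemma \ref{gap}, $\nu\leq\lambda<2$, so the choice $\delta=\exp(-C_0/(\nu-\nu_*))=1-\alpha^\dagger$ is allowed. Letting $K$ depend also on $\nu_*$, we obtain
\begin{equation}\label{contraction}
\|f(t)-g(t)\|_\X\leq Ke^{-\nu_*t}\|f(0)-g(0)\|_\X\qquad\forall t\geq0 .
\end{equation}

Take $g(t)=f(t+\tau)$ with $\tau\geq0$. By Proposition \ref{moments}, $\|f(\tau)\|_\X$ is bounded uniformly in $\tau$, so
\[
\|f(t)-f(t+\tau)\|_\X\leq Ke^{-\nu_*t}\qquad\forall t,\tau\geq0 .
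\]
Thus $f(t)$ converges in $\X$ to some $F_\alpha\in\Pa$, and $\|f(t)-F_\alpha\|_\X\leq Ke^{-\nu_*t}$. The collision operators are continuous from $\X$ to $L^1$. Integrating \eqref{be} over $[t,t+1]$ and letting $t\to\infty$ therefore shows that $\Q_\alpha(F_\alpha,F_\alpha)+\Lb F_\alpha=0$.

Finally, any steady state $F\in\Pa$ satisfies $\Sigma F\leq\Q^+_\alpha(F,F)+\Lb^+F\in\X$. It thus belongs to $\Y$ and is a constant solution. By \eqref{contraction}, $F=F_\alpha$. In particular, $F_\alpha$ does not depend on $f_0$.
\end{proof}

\appendix

\section{The Cauchy problem in \texorpdfstring{$\X$}{X}}

Let $\alpha\in(0,1]$ and $f_0\in\Pa$. For $h\in\X$, the function $S_h(v)=\int h(w)(|v-w|-|v|)\dd w$ is bounded by $C\|h\|_\X$. Given a nonnegative $g\in C([0,\tau];\X)$, solve for almost every $v$ the linear ordinary differential equation
\[
\partial_tf+(2\Sigma+S_{g-\M})f=\Q_\alpha^+(g,g)+\Lb^+g,\qquad f(0)=f_0 .
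\]
Then $f\geq0$. By \eqref{Qplus}, for $\tau$ small depending only on $a$ and $\|f_0\|_\X$, the map $g\mapsto f$ is a contraction on the nonnegative part of the ball of radius $2\|f_0\|_\X$ in $C([0,\tau];\X)$. Integrating the equation against $e^{a|v|}$ shows that the fixed point lies in $L^1(0,\tau;\Y)$. Its mass $\varrho$ satisfies
\[
\ddt\varrho=(\varrho-1)\int f|v|\dd v,\qquad\varrho(0)=1,
\]
so $\varrho\equiv1$. Hence $S_{f-\M}=\Sigma_f-\Sigma$, and $f$ solves \eqref{be}. Conversely, every solution is locally a fixed point, which gives uniqueness. The proof of the bound $\|f(t)\|_\X\leq K$ in Proposition \ref{moments} applies on any interval of existence, so the solution is global. It has bounded moments of all orders, and is therefore the unique solution constructed in \cite{BiCaLo} and used in \cite{CL}.

\end{document}
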